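\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\nl}{\mathrm{nl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Fitting height of a product of two solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ be the product of solvable subgroups $A$ and $B$. We prove that the generalized Fitting height of $G$ is bounded in terms of the Fitting height of $A$ and the derived length of $B$. Earlier bounds required the factors to be nilpotent or to have coprime orders.
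\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \emph{factorized} by its subgroups $A$ and $B$ if $G=AB$. All groups in this paper are finite. The factorizations of almost simple groups are now known. Liebeck, Praeger and Saxl~\cite{LPS} found the maximal ones, Li, Wang and Xia treated the classical groups in a series of papers that includes~\cite{LWX}, and the classification is completed in~\cite{GLWX}.

For a general group $G=AB$, results of this kind identify the possible composition factors. For solvable $A$ and $B$ this was done by Kazarin~\cite{Kazarin}. They do not say how many layers of composition factors can be placed on top of one another.

For a solvable group $X$, write $d(X)$ for the derived length and $h(X)$ for the Fitting height. For any group $G$, the \emph{generalized Fitting height} $h^*(G)$ is the length of the series obtained by repeatedly factoring out the generalized Fitting subgroup. It equals $h(G)$ when $G$ is solvable. The \emph{nonsolvable length} $\nl(G)$ is the least number of nonsolvable factors in a normal series whose factors are solvable or direct products of nonabelian simple groups.

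\begin{problem}\label{Prb}
Bound $h^*(G)$ for a product $G=AB$ of solvable subgroups in terms of the lengths of $A$ and $B$.
\end{problem}

The model is It\^o's theorem~\cite{Ito} of 1955 that a product of two abelian groups is metabelian. If $A$ and $B$ are nilpotent, then $G$ is solvable by Wielandt~\cite{Wielandt} and Kegel~\cite{Kegel}, and Pennington~\cite{Pennington} bounded $h(G)$ in terms of their classes. For solvable $G$ with factors of coprime orders, Casolo, Jabara and Spiga~\cite{CJS} proved that $h(G)\leqslant h(A)+h(B)+4d(B)-1$. Again for coprime orders, Khukhro and Shumyatsky~\cite{KS} bounded $h^*(G)$ in terms of $h^*(A)$ and $d(B)$. Coprimeness places a full Sylow subgroup for each prime inside one of the factors, which makes Hall--Higman theory~\cite{HH} available. Without it, we know of no earlier bound even for two metabelian factors. We solve Problem~\ref{Prb} in general.

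\begin{theorem}\label{ThmMain}
Let $G=AB$ be a finite group with $A$ and $B$ solvable. Then the following hold:
\begin{enumerate}[{\rm (a)}]
\item $h^*(G)$ is bounded above in terms of $h(A)$ and $d(B)$;
\item $\nl(G)$ is bounded above in terms of $d(B)$ alone.
\end{enumerate}
\end{theorem}

\begin{remark}
We make three comments on the statement.
\begin{enumerate}[{\rm (I)}]
\item One cannot replace $d(B)$ by $h(B)$ in part~(a). Groups of order $p^aq^b$ are products of two nilpotent groups and have unbounded Fitting height.
\item Our bounds are effective but far larger than the linear bound of~\cite{CJS}. Unlike~\cite{KS}, we do not treat a nonsolvable factor $A$.
\item For solvable $G$, the classification of finite simple groups is not used.
\end{enumerate}
\end{remark}

The next consequence may be read as a bound on the additive group of a skew brace in terms of its multiplicative group.

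\begin{corollary}\label{Cor}
If the holomorph of a finite group $N$ has a solvable regular subgroup of derived length $d$, then $h^*(N)$ is bounded in terms of $d$.
\end{corollary}

The proof runs as follows. A solvable group of large Fitting height has a long tower of affine actions, and we show that a subgroup of bounded derived length has a short orbit in almost all of them (Proposition~\ref{PropOrbit}). We split each module in the tower into a \emph{heavy} part, above which the subgroup has already acted many times, and a \emph{light} part. On the heavy part, commutator relations force a short orbit. The light part is used up whenever new elements act on it, so this can happen only a bounded number of times. The idea of such a trade-off comes from the theorem of Ab\'ert and Vir\'ag~\cite{AV} that solvable groups of $p$-adic tree automorphisms have Hausdorff dimension zero.

\section{Preliminaries}

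Groups act on the right, logarithms are to base $2$, and random elements are uniform unless stated otherwise. The \emph{density} of a subspace $W$ of $V$ is $\|W\|=\dim W/\dim V$. We use three classical facts.
\begin{itemize}
\item A solvable permutation group of degree $n$ has order at most $3^n$ \cite[Theorem~5.8B]{DM}.
\item A solvable irreducible linear group on a finite space $W$ has order at most $|W|^3$ (P\'alfy and Wolf; see~\cite[\S3]{MW}).
\item The derived length of a solvable linear group is bounded in terms of its degree (Zassenhaus; see~\cite[\S3]{MW}).
\end{itemize}

\begin{lemma}\label{LemOrbits}
Let $G=AB$ act transitively on $\Gamma$, and let $O$ and $O'$ be orbits of $A$ and $B$, respectively. Then $|\Gamma|$ divides $|O||O'|$.
\end{lemma}

\begin{proof}
Let $\gamma\in O$, and take random $a\in A$ and $b\in B$. Then $\gamma^{ab}$ is uniform in $\Gamma$, and lies in $O'$ exactly when $\gamma^a$ does. Hence $|O\cap O'|/|O|=|O'|/|\Gamma|$.
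\end{proof}

\begin{lemma}\label{LemAverage}
Suppose that a $G$-module $V$ is spanned by a $G$-orbit of subspaces. The proportion of these subspaces that lie in a given subspace $Y$ is at most $\|Y\|$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ from the subspaces and apply a random element of $G$. At most $\dim Y$ of the images lie in $Y$, and each does so with probability at least the stated proportion.
\end{proof}

\begin{lemma}\label{LemCommutator}
Let $B,K\leqslant G$, let $X$ and $C$ be normal subgroups of $B$, and let $x_1,\dots,x_t\in X$. If $a\in C\cap K\cap K^{x_1}\cap\dots\cap K^{x_t}$, then $a\in K^w(X'\cap C)$ for every $w\in\langle x_1,\dots,x_t\rangle$.
\end{lemma}

\begin{proof}
The group $X$ centralizes $(X\cap C)/(X'\cap C)$, so $w\mapsto waw^{-1}a^{-1}$ induces a homomorphism from $X$ to this quotient. The value at each $x_i$ lies in $K$. Hence $waw^{-1}\in(K\cap B)(X'\cap C)$.
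\end{proof}

Let $G$ be transitive on $\Gamma$, and fix an unrefinable chain of block systems. For $\gamma\in\Gamma$, let $G_\gamma=G_0<G_1<\dots<G_n=G$ be the stabilizers of the blocks containing $\gamma$. The primitive groups $L_i$ induced by $G_i$ on the cosets of $G_{i-1}$ are the \emph{local groups} at $\gamma$. For $x\in G_\gamma$, let $\varphi(x,\gamma)$ be the product of the fixed point ratios of $x$ in $L_1,\dots,L_n$.

\begin{lemma}\label{LemBranch}
Let $x\in G$ and $\eta>0$. The proportion of $\gamma\in\Gamma$ that are fixed by $x$ and satisfy $\varphi(x,\gamma)<\eta$ is at most $\eta$.
\end{lemma}

\begin{proof}
Start from $\Gamma$, and repeatedly pass to a random $x$-invariant block of the next finer system inside the current block, stopping if there is none. A fixed point $\gamma$ is reached with probability $1/(|\Gamma|\varphi(x,\gamma))$. These probabilities sum to at most $1$.
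\end{proof}

The dimension estimate in the next proof is due to Flavell, Guest and Guralnick~\cite{FGG}.

\begin{lemma}\label{LemRank}
Let $H$ be a solvable linear group over a finite field, and let $x\in H$ with $x-1$ of rank $b$. Then $h(\langle x^H\rangle)$ is bounded in terms of $b$.
\end{lemma}

\begin{proof}
Iterating normal closures gives a subnormal subgroup $S$ of $H$ with $S=\langle x^S\rangle$. A subnormal subgroup and its normal closure have the same Fitting height. By the theorem of Zassenhaus, it is therefore enough to show that $\dim U\leqslant4b$ for each composition factor $U$ of the natural module for $S$ over the algebraic closure with $\dim U>1$. Replace $S$ by its image on $U$.

If $U$ is imprimitive, choose a decomposition whose summands are permuted primitively. Then $x$ acts nontrivially on the summands and so, $S$ being solvable, moves at least half of them. Hence $\dim[U,x]\geqslant\dim U/4$.

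If $U$ is primitive, then abelian normal subgroups of $S$ are scalar. So the Fitting subgroup $F$ has class at most $2$ and its centralizer is scalar. As $x$ is not scalar, $y=[x,f]\neq1$ for some $f\in F$. Either $y$ is scalar, or it is conjugate to $cy$ for a scalar $c\neq1$. Thus $2\dim[U,x]\geqslant\dim[U,y]\geqslant\dim U/2$.
\end{proof}

\section{Notation}\label{SecNotation}

In Sections~\ref{SecNotation}--\ref{SecSolvable}, $G$ is a solvable group of Fitting height $h$. Let $1=R_0<R_1<\dots<R_h=G$, where $R_{k-1}$ is the nilpotent residual of $R_k$. A \emph{layer of level $k$} is a nontrivial elementary abelian $p$-group $M=R_k/S$ with $S$ normal in $G$. We call $p$ the \emph{characteristic} of $M$ and write $V=\Hom(M,\bbF_p)$ for its dual.

Suppose that $k<h$. Let $N(M)/R_k$ be the Hall $p'$-subgroup of $R_{k+1}/R_k$. Since $R_k$ is the nilpotent residual of $R_{k+1}$, we have $M=[M,N(M)]$. By the Frattini argument, the normalizer of a Hall $p'$-subgroup of $N(M)/S$ is a complement to $M$ in $G/S$. So $G$ acts on $M$ by affine maps, with $R_k$ acting by translations. \emph{Orbits and fixed points on $M$ always refer to this transitive action.} For $U\leqslant G$, let $\Inv(U)$ be the subspace of those $\lambda\in V$ that are constant on every $U$-orbit.

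The homogeneous components of $V$ as an $N(M)$-module are called the \emph{components} of $M$. They are nontrivial modules, permuted by $G$ and fixed by $R_{k+1}$. A random component is chosen with probability equal to its density. For a set $H$ of components, let $V_H$ be their sum.

For each $G$-orbit $\tau$ of components, fix a prime $q\neq p$ such that the Sylow $q$-subgroup $Q$ of $R_{k+1}/R_k$ acts nontrivially on $V_\tau$. Each $\omega\in\tau$ is homogeneous for $Q$, so the image of $Q$ spans a matrix algebra $\mathrm{M}_n(F)\subseteq\mathrm{End}(\omega)$. This gives an absolutely irreducible representation $\rho\colon Q\to\GL_n(F)$. The center of $\rho(Q)$ supplies a primitive $q$th root of unity $\zeta\in F$. Define
\[
s(\omega)=
\begin{cases}
\{\lambda\in\Hom(Q,\bbF_q)\mid\lambda(\ker\rho)=0\}&\text{if }n=1,\\
\{\lambda\in\Hom(Q,\bbF_q)\mid\zeta^\lambda\rho\cong\rho\}&\text{if }n>1,
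\end{cases}
\]
and regard its elements as homomorphisms on $R_{k+1}$. This subspace does not depend on $\zeta$, and $s(\omega^g)=s(\omega)^g$ for $g\in G$.

\begin{lemma}\label{LemVisible}
The space $s(\omega)$ is nonzero. If $g\in R_{k+1}$ and $\dim\Cen_\omega(g)>\frac12\dim\omega$, then $\lambda(g)=0$ for all $\lambda\in s(\omega)$.
\end{lemma}

\begin{proof}
Replace $g$ by its $q$-part. Both claims are clear for $n=1$. If $n>1$, then over the algebraic closure $\rho$ is induced from a subgroup of index $q$, so $s(\omega)\neq0$. If $\lambda(g)\neq0$, then $\rho(g)$ is conjugate to $\zeta\rho(g)$, so its fixed space has at most half the dimension.
\end{proof}

Thus $\sum_{\omega\in\tau}s(\omega)$ is the dual of a layer $M^\tau$ of level $k+1$ and characteristic $q$, called a \emph{successor} of $M$. Taking successors $j$ times gives the \emph{descendants of depth $j$}. The \emph{random tower} $M=M_k,M_{k+1},\dots,M_h$ is defined by $M_{i+1}=M_i^{\tau_i}$, where $\tau_i$ is the orbit of a random component of $M_i$.

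\begin{lemma}\label{LemWindow}
Given $m\geqslant1$, one can assign to each layer $M$ a normal subgroup $C(M)$ of $G$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\log|G:C(M)|\leqslant3(3/4)^m\log|M|$;
\item $C(M)\leqslant C(M')$ for each successor $M'$ of $M$;
\item $C(M)$ centralizes every descendant of $M$ of depth greater than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{F}_j$ be the set of isomorphism types of $G$-composition factors of the descendants of depth $j$. Let $C_j$ be the intersection of their centralizers, with $C_j=G$ if $\mathcal{F}_j$ is empty. Put $C(M)=C_m$.

Let $R_{k+j}/S$ be a descendant of depth $j\geqslant1$. An element of $R_{k+j}\cap C_{j-1}$ acts unipotently on the preceding layer, so its $q$-part acts trivially there. By Lemma~\ref{LemVisible} the element lies in $S$. Hence $C_{j-1}$ centralizes $R_{k+j}/S$, which gives $C_{j-1}\leqslant C_j$ and proves~(b) and~(c).

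It also follows that every member of $\mathcal{F}_j$ is a chief factor of $G$ between $C_{j-1}$ and $R_{k+j}C_{j-1}\leqslant C_j$. Therefore
\[
|G:C_j|\leqslant\prod_{W\in\mathcal{F}_j}|W|^3\leqslant|C_j:C_{j-1}|^3,
\]
and so $\log|G:C_j|\leqslant\frac34\log|G:C_{j-1}|$. As $|G:C_0|\leqslant|M|^3$, this proves~(a).
\end{proof}

A \emph{flag} from a component $\omega=\omega_0$ is a sequence $\lambda_1,\omega_1,\dots,\lambda_u,\omega_u$, with $u\geqslant0$, that satisfies the following conditions. Here $\tau_i$ is the $G$-orbit of $\omega_i$.
\begin{itemize}
\item $\omega_i$ is a component of the successor determined by $\tau_{i-1}$.
\item $\lambda_i$ is the projection to $V_{\tau_i}$ of a vector in $s(\omega_{i-1})$.
\item $\lambda_i$ has nonzero projection to $\omega_i$.
\end{itemize}

Now fix positive integers $m$ and $\ell$ and a subgroup $X\leqslant G$. In a layer $M$ of characteristic $p$, a vector of $V_\tau$ is \emph{marked} if it is moved by a $p'$-element of $X\cap C(M^\tau)$. Let $\nu(\omega)$ be the largest number of marked vectors on a flag from $\omega$. This function is constant on $X$-orbits. We say that $\omega$ is \emph{heavy} for $X$ if $\nu(\omega)\geqslant\ell$, and \emph{light} otherwise. If $E$ is the sum of the light components of $M$, put
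\[
e_X(M)=\|E\|\quad\text{and}\quad\Delta_X(M)=\|E\|-\|E\cap\Inv(X\cap C(M))\|.
\]

\section{Heavy components}

We show that $X$ acts almost freely on its heavy components. The \emph{projective rank} of $x\in G_\omega$ is the least rank of $x-c$ on $s(\omega)$, for $c\in\bbF_q$.

\begin{lemma}\label{LemHeavy}
Given $m$, $r$ and $\eta>0$, there is $\ell$ with the following property. For any $X\leqslant G$ and any layer of level less than $h$, take a random component $\omega$ and a random $x\in X$. Then with probability at most $3\eta$, the component $\omega$ is heavy and $x$ fixes it with projective rank at most $r$.
\end{lemma}

\begin{proof}
We work in one $G$-orbit of components, with a chain of block systems that includes the orbit systems of all the $R_j$. Put $J=G_\omega$. Given a flag from $\omega$, let $W_i$ be the $J$-module generated by $\lambda_i$. Say that $x\in J$ is \emph{active at $i$} if it acts nontrivially on some composition factor of $W_i$.

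\textbf{Claim}: If $x\in J$ has projective rank at most $r$ and $\varphi(x,\omega)\geqslant\eta$, then the number of indices at which $x$ is active is bounded in terms of $r$ and $\eta$.

Let $D=\langle x^J\rangle$, and let $f_i$ be the Fitting height of the group induced by $D$ on the sum of the composition factors of $W_i$. Suppose that $\omega_i$ has level $j$. Let $g_i$ be the largest Fitting height of an image of $D$ in a local group lying between $JR_j$ and $JR_{j+1}$, with $g_i=0$ if there is none. The local groups are affine, and an element of a point stabilizer with $x-1$ of rank $b$ has fixed point ratio at most $2^{-b}$. So Lemma~\ref{LemRank} bounds both $\sum g_i$ and $f_1$. We shall prove that
\begin{equation}\label{EqnHeight}
f_{i+1}\leqslant\max\{f_i-1,g_i\}.
\end{equation}
It follows that at most $f_1+\sum g_i$ of the $f_i$ are positive, which gives the Claim.

Let $K$ be obtained from $D$ by taking the nilpotent residual $\max\{f_i-1,g_i\}$ times. Then $K$ is normal in $J$, is trivial in the local groups just mentioned, and induces a nilpotent group on the composition factors of $W_i$. Let $Q\leqslant R_{j+1}/R_j$ be the $q$-group attached to $\omega_i$, and let $y\in K$ be a $q'$-element.

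For $JR_j\leqslant G_{a-1}<G_a\leqslant JR_{j+1}$, the element $y$ lies in the core of $G_{a-1}$ in $G_a$. Hence $[Q\cap G_a/R_j,y]\leqslant Q\cap G_{a-1}/R_j$. By coprime action $[Q,y]=[Q,y,y]$, so $[Q,y]$ lies in $JR_j/R_j$, and then in $KR_j/R_j$. In a nilpotent image of $K$, the element $y$ centralizes this $q$-group. Thus $[Q,y]=[Q,y,y]$ is trivial on the composition factors of $W_i$, and so on $W_i$, whose characteristic is not $q$.

The normal subgroup $[Q,y]$ of $Q$ therefore fixes a nonzero vector of the homogeneous module $\omega_i$, and so acts trivially on $\omega_i$. By Lemma~\ref{LemVisible}, $y$ fixes every vector of $s(\omega_i)$, and hence fixes $\lambda_{i+1}$. The $q'$-elements of $K$ generate a normal subgroup of $J$, so $K$ induces a normal $q$-subgroup on $W_{i+1}$. This is trivial on all composition factors, proving~\eqref{EqnHeight} and the Claim.

We now estimate the probability. The pairs in which $x$ fixes $\omega$ and $\varphi(x,\omega)<\eta$ contribute at most $\eta$, by Lemma~\ref{LemBranch}. Those in which $x$ fixes $\omega$ and $|\omega^X|>1/\eta$ also contribute at most $\eta$.

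Fix a heavy $\omega$ with $|\omega^X|\leqslant1/\eta$. On a flag from $\omega$, choose marked positions $i_1<\dots<i_u$ that are at least $m+2$ apart, with $u\geqslant\ell/(m+2)$. Let $X_a$ be the subgroup $X\cap C(M^\tau)$ defining the mark at $i_a$, and put $X_0=1$. By Lemma~\ref{LemWindow}, the $X_a$ form an increasing chain of normal subgroups of $X$, and $X_{a-1}$ centralizes the layers at positions $i_a,\dots,i_u$.

Comparing the lengths of the orbits $\omega^{X_a}$, we find that $X_a=(X_a\cap J)X_{a-1}$ for all but at most $\log(1/\eta)$ values of $a$. For such $a$, some element of $X_a\cap J$ acts on $W_{i_a}$ as a nontrivial element of order coprime to the characteristic, and so is active at $i_a$.

Take a random $x\in X\cap J$. Its coset modulo $X_a\cap J$ determines whether it is active at $i_{a+1},\dots,i_u$. Given this coset, it is active at $i_a$ with probability at least $1/2$, for each $a$ as above. So for large $\ell$, the number of active positions exceeds the bound of the Claim with probability at least $1-\eta$.
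\end{proof}

For $E\leqslant V$, write $E^\perp$ for its annihilator in $M$.

\begin{lemma}\label{LemCover}
Given $\varepsilon>0$ and $m$, there are $t$ and $\ell$ with the following property. Let $X\leqslant G$, and let $H$ be a set of heavy components of a layer $M$ of level less than $h$. Then there are $x_1,\dots,x_t\in X$, a set $\calW\subseteq\langle x_1,\dots,x_t\rangle$ of size at most $4^t$, subspaces $E_w\leqslant V$ for $w\in\calW$, and a subgroup $K\leqslant G$ such that:
\begin{enumerate}[{\rm (a)}]
\item the images $(E_w)^w$ are independent subspaces of $V_H$, and their sum has density at least $\|V_H\|-\varepsilon$;
\item $\sum_wE_w$ has density at most $\varepsilon$;
\item $K$ preserves each set $E_w^\perp$ in the affine action, and $|G:K|^{t+1}\leqslant|M|^\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ large and even, put $\theta=t^{-2}$ and $a=2^{t/2}$, and take $r$ large in terms of $t$. Let $\ell$ be given by Lemma~\ref{LemHeavy} with $3\eta=4^{-t}\theta$.

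Choose $x_1,\dots,x_t\in X$ at random. For $I\subseteq\{1,\dots,t\}$, let $w_I$ be the ordered product of the $x_i$ with $i\in I$. Let $\calW$ consist of all $w_Iw_{I'}^{-1}$. For $I\neq I'$ this element is uniform in $X$. We may therefore fix the $x_i$, and discard members of $H$ of total density at most $\theta$, so that no $w_Iw_{I'}^{-1}$ with $I\neq I'$ fixes a remaining $\omega\in H$ with projective rank at most $r$. For each remaining $\omega$, one of two cases occurs.

\textsc{Case~1}: the components $\omega^{w_I}$ take at least $a$ values. Let $\Omega$ be the set of all components of $M$. Form $\Omega_0\subseteq\Omega$ by including each component independently with probability $\theta$. By Markov's inequality we may arrange that $|\Omega_0|\leqslant4\theta|\Omega|$, that $\|V_{\Omega_0}\|\leqslant4\theta$, and that the $\omega$ in this case with no $\omega^{w_I}\in\Omega_0$ have total density at most $4(1-\theta)^a$. For every other $\omega$ in this case, choose $I$ with $\omega^{w_I}\in\Omega_0$, and make $\omega^{w_I}$ a summand of $E_w$ for $w=w_I^{-1}$.

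\textsc{Case~2}: they take fewer than $a$ values. Then there are $u_1,\dots,u_a\in\calW\cap G_\omega$ such that $u_iu_j^{-1}$ has projective rank greater than $r$ for $i\neq j$. In particular $\dim s(\omega)>r$, so $n>1$ in the notation of Section~\ref{SecNotation}.

For $\lambda\in s(\omega)$, choose $z_\lambda\in\GL_n(F)$ conjugating $\rho$ to $\zeta^\lambda\rho$. It is unique up to a scalar. The commutators of the $z_\lambda$ are powers of $\zeta$ and define an alternating form on $s(\omega)$. The $z_\lambda$ afford distinct characters under conjugation by $Q$, so they are linearly independent and $|s(\omega)|\leqslant n^2$. For a subspace $P\leqslant s(\omega)$, let $\calT(P)$ be the $F$-span of the $z_\lambda$ with $\lambda\in P$. Then $\calT(P)^u=\calT(P^u)$ for $u\in G_\omega$.

Fix $b$ with $2^b\geqslant2/\theta$. We claim that there is a subspace $P$ of dimension $b+1$ such that $\sum_iP^{u_i}$ is totally isotropic and $P^{u_i}\cap P^{u_j}=0$ for $i\neq j$.

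First build a large subspace $Y$ with the second property, one vector at a time. For $u=u_iu_j^{-1}$, a random $\lambda$ and its image $\lambda^u$ are dependent modulo $Y+Y^u$ with probability at most $(q+1)q^{2\dim Y-r}$. So $\dim Y$ can be made arbitrarily large by increasing $r$. Next build $P$ inside $Y$, again one vector at a time. Each new vector must satisfy a bounded number of homogeneous linear and quadratic equations, and so exists by the Chevalley--Warning theorem. This proves the claim.

On $P$, the map $\lambda\mapsto z_\lambda^q$ induces a homomorphism to $F^\times/(F^\times)^q$. Replacing $P$ by a hyperplane and rescaling, we may assume that $z_\lambda^q=1$ for all $\lambda\in P$. Put $P'=\sum_iP^{u_i}$. Then $\calT(P')$ is diagonalizable on $\omega$. Its joint eigenspaces are permuted regularly by $Q$, acting through its quotient $\Hom(P',\bbF_q)$, and so they have equal dimensions.

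Let $E_\omega$ be a sum of joint eigenspaces of $\calT(P)$ making up a proportion $\theta'\in[\theta/2,\theta]$ of $\omega$. For a random joint eigenspace $Z$ of $\calT(P')$, the events $Z\leqslant(E_\omega)^{u_i}$ have probability $\theta'$. They are pairwise independent because $P^{u_i}\cap P^{u_j}=0$. By Chebyshev's inequality, they all fail with probability at most $2/(\theta a)$. For each $Z$ for which one of them holds, choose such an $i$ and make $Z^{u_i^{-1}}$ a summand of $E_{u_i}$.

This defines the $E_w$. The density lost in~(a) is at most $\theta+4(1-\theta)^a+2/(\theta a)$, and $E=\sum_wE_w$ has density at most $5\theta$. So~(a) and~(b) hold for large $t$.

Let $K_1$ be the pointwise stabilizer of $\Omega_0$ in $G$. As $|\Omega|\leqslant\log|M|$,
\[
|G:K_1|\leqslant\binom{|\Omega|}{|\Omega_0|}3^{|\Omega_0|}\leqslant|M|^{O(\theta\log(1/\theta))}.
\]
Let $K_2$ be the subgroup that fixes every $\omega$ with $\dim s(\omega)>r$ and centralizes its algebra $\calT(s(\omega))$. Put $c=\dim s(\omega)$. This algebra is generated by $F$ and $c$ of the $z_\lambda$, and $q<|F|$. So $G_\omega$ induces on it a group of order at most $|F|^{(c+1)^2}$. On the other hand, $|\omega|\geqslant|F|^n$ with $n\geqslant2^{c/2}$. Allowing a factor $3$ for each component permuted, we get $|G:K_2|\leqslant|M|^\theta$ for large $r$.

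The group $K_1\cap K_2$ preserves each subspace $E_w$. Let $K$ be its subgroup preserving the set $E^\perp$ in the affine action. This has index at most $|E|\leqslant|M|^{5\theta}$ in $K_1\cap K_2$, and it preserves each $E_w^\perp$. So~(c) holds for large $t$.
\end{proof}

\section{Light components}

\begin{lemma}\label{LemLight}
Let $M_a,\dots,M_h$ be the random tower from a layer of level $a<h$, and let $X\leqslant G$. Then
\[
\sum_{k=a}^{h-1}\bbE\,\Delta_X(M_k)\leqslant13\ell,
\]
and $\bbE(e_X(M_{k+1})\mid M_k)\geqslant e_X(M_k)$ for $a\leqslant k\leqslant h-2$.
\end{lemma}

\begin{proof}
In a layer $M$, let $E_i$ be the sum of the components with $\nu\leqslant i$, so that $E_{-1}=0$. Let $F$ be the sum, over all $\tau$, of the subspaces of unmarked vectors of $V_\tau$. Put
\[
e_i(M)=\|E_i\|\quad\text{and}\quad c_i(M)=\|E_i\|-\|E_i\cap F\|.
\]
Define $e_i(\tau)$ and $c_i(\tau)$ in the same way inside $V_\tau$. Their means over a random $\tau$ are $e_i(M)$ and $c_i(M)$. We omit the subscript when $i=\ell-1$.

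Let $M$ have level $k\leqslant h-2$, let $M'=M^\tau$, and use primes for the objects attached to $M'$. Suppose that $\omega\in\tau$ has $\nu(\omega)\leqslant i$. The projection of a vector of $s(\omega)$ to any orbit sum $V'_{\tau'}$ lies in $E'_i$, and lies in $E'_{i-1}$ if it is marked. Hence $s(\omega)\leqslant E'_{i-1}+(E'_i\cap F')$, and Lemma~\ref{LemAverage} gives
\[
e_i(\tau)\leqslant e_i(M')-\big(c_i(M')-c_{i-1}(M')\big)\leqslant e_i(M').
\]
This proves the second assertion, and shows that $\gamma(\tau):=e(M')-e(\tau)$ is nonnegative. Summing over the levels, and over $i<\ell$ for the first inequality below, we obtain
\begin{equation}\label{EqnSums}
\sum_{k=a+1}^{h-1}\bbE\,c(M_k)\leqslant\ell\quad\text{and}\quad\sum_{k=a}^{h-2}\bbE\,\gamma(\tau_k)\leqslant1.
\end{equation}
It remains to prove that
\begin{equation}\label{EqnDefect}
\Delta_X(M')\leqslant c(M')+2\gamma(\tau)+8c(\tau).
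\end{equation}
Indeed, bounding the first two terms by $1$, the required sum is then at most $9\ell+4$.

Let $q$ be the characteristic of $M'$, let $U=X\cap C(M')$, and let $P$ be generated by the $q$-elements of $U$. A $q'$-element of $U$ has a fixed point on $M'$, and it fixes $F'$ pointwise by Lemma~\ref{LemWindow}(b). Hence $\Inv(U)\geqslant F'\cap\Inv(P)$. So~\eqref{EqnDefect} will follow from
\begin{equation}\label{EqnInv}
\|E'\cap\Inv(P)\|\geqslant e(M')-2\gamma(\tau)-8c(\tau).
\end{equation}

Call $\omega\in\tau$ \emph{quiet} if it is light, is fixed by $P$, and satisfies $\dim\Cen_\omega(P)>\frac34\dim\omega$. The group $P$ fixes all unmarked vectors of $V_\tau$. On the sum of any $P$-orbit of light components that are not quiet, its fixed space has at most three quarters of the dimension. So the quiet components make up a proportion at least $e(\tau)-4c(\tau)$ of $\tau$.

Let $\omega$ be quiet and $\lambda\in s(\omega)$. For $u\in P$ and $g\in R_{k+1}$, the fixed space of $[g,u]$ on $\omega$ has more than half the dimension. By Lemma~\ref{LemVisible}, $\lambda([g,u])=0$. Thus $P$ fixes $\lambda$. For $g\in G_\lambda$, the value $\sigma_\lambda(g)=\lambda(v^g)-\lambda(v)$ does not depend on $v\in M'$. This defines a homomorphism $\sigma_\lambda\colon G_\lambda\to\bbF_q$ that agrees with $\lambda$ on $R_{k+1}$.

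Suppose that $\omega^y$ is also quiet, where $y\in N:=N(M')$. For $u\in P$, put $z=u^{-1}yuy^{-1}\in N$. Then $z$ fixes $\lambda$, and its fixed space on $\omega$ has more than half the dimension. Some power $z^n$ with $q\nmid n$ lies in $R_{k+1}$, so Lemma~\ref{LemVisible} gives $n\sigma_\lambda(z)=\lambda(z^n)=0$. Hence $\sigma_{\lambda^y}(u)=\sigma_\lambda(yuy^{-1})=\sigma_\lambda(u)$, and therefore
\begin{equation}\label{EqnDifference}
\lambda^y-\lambda\in E'\cap\Inv(P).
\end{equation}

Let $T=\{\omega\in\tau\mid s(\omega)\leqslant E'\}$. This set is $N$-invariant and contains every light member of $\tau$. By Lemma~\ref{LemAverage}, its proportion $\beta$ in $\tau$ is at most $e(M')$. Fix $\omega\in\tau$ and $y\in N$, and take a random $g\in G$. The components $\omega^g$ and $\omega^{yg}$ lie in $T$ together. So both are quiet with probability at least
\[
\beta-2\big(\beta-e(\tau)+4c(\tau)\big)\geqslant e(M')-2\gamma(\tau)-8c(\tau).
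\]
Since $V'=[V',N]$, there is a basis of $V'$ consisting of vectors $\lambda^y-\lambda$ with $y\in N$ and $\lambda$ in some $s(\omega)$. Apply a random $g$ to this basis and use~\eqref{EqnDifference}. This gives~\eqref{EqnInv}.
\end{proof}

\section{Factorizations of solvable groups}\label{SecSolvable}

Fix a layer of level $1$, and let $M_1,\dots,M_h$ be the random tower from it. Given $\varepsilon>0$, we always choose $m$ with $3(3/4)^m\leqslant\varepsilon$, and then $t$ and $\ell$ as in Lemma~\ref{LemCover}.

\begin{proposition}\label{PropOrbit}
Let $B\leqslant G$ have derived length $d$, and let $\varepsilon>0$. The expected number of $k<h$ such that $B$ has no orbit of length at most $|M_k|^\varepsilon$ on $M_k$ is bounded in terms of $d$ and $\varepsilon$.
\end{proposition}

\begin{proof}
Let $X_j=B^{(j)}$. By Lemma~\ref{LemLight} and Markov's inequality, apart from a bounded expected number of levels, the layer $M=M_k$ satisfies $\Delta_{X_j}(M)\leqslant4^{-t}\varepsilon$ for all $j\leqslant d$. It is enough to find an orbit of length at most $|M|^{(3d+2)\varepsilon}$ on such a layer.

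Put $U_j=X_j\cap C(M)$, and let $H_j$ be the set of components that are heavy for $X_j$. Then $H_0\supseteq\dots\supseteq H_d=\emptyset$. For $j<d$, apply Lemma~\ref{LemCover} to $X_j$ and $H_j\setminus H_{j+1}$, obtaining $x_{j,i}$, $\calW_j$, $E_{j,w}$ and $K_j$. Let $B_1$ be the intersection of $U_0$ with all the $K_j$ and all the $K_j^{x_{j,i}}$. Then $|B:B_1|\leqslant|M|^{(d+1)\varepsilon}$.

The subspaces $(E_{j,w})^w$ are independent, so the affine subspaces $Z_{j,w}=(E_{j,w}^\perp)^w$ have a common point $v$. Let $a\in B_1$. By Lemma~\ref{LemCommutator} we have $a\in K_j^wU_{j+1}$, so $v^a$ lies in the $U_{j+1}$-orbit of a point of $Z_{j,w}$. Hence every functional in $(E_{j,w})^w\cap\Inv(U_{j+1})$ is constant on $v^{B_1}$. As $(E_{j,w})^w$ lies in the light part for $X_{j+1}$, passing to this intersection loses density at most $4^{-t}\varepsilon$.

The functionals of $\Inv(U_0)$ in the light part for $X_0$ are also constant on $v^{B_1}$. In total, the functionals constant on $v^{B_1}$ form a subspace of density at least $1-(2d+1)\varepsilon$. Thus $|v^{B_1}|\leqslant|M|^{(2d+1)\varepsilon}$, and $|v^B|\leqslant|M|^{(3d+2)\varepsilon}$.
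\end{proof}

Together with Lemma~\ref{LemOrbits}, this already bounds $h(G)$ in terms of $d(A)$ and $d(B)$. The next proof replaces $d(A)$ by $h(A)$.

\begin{proposition}\label{PropSolvable}
If $G=AB$ is solvable, then $h(G)$ is bounded in terms of $h(A)$ and $d(B)$.
\end{proposition}

\begin{proof}
Let $A_0=A$, and let $A_{j+1}$ be the nilpotent residual of $A_j$. Say that a subgroup is \emph{$\varepsilon$-large} on a layer $M$ of characteristic $p$ if it has an orbit whose length has $p$-part at least $|M|^{1-\varepsilon}$. We prove the following by induction on $j$.

\textbf{Claim}: For every $\varepsilon>0$, the expected number of $k<h$ such that $A_j$ is not $\varepsilon$-large on $M_k$ is bounded in terms of $j$, $d(B)$ and $\varepsilon$.

The proposition follows by taking $j=h(A)$ and $\varepsilon=1/2$, since then $A_j=1$.

If $B$ has an orbit of length at most $|M|^\varepsilon$, then by Lemma~\ref{LemOrbits} the length of \emph{every} $A$-orbit has $p$-part at least $|M|^{1-\varepsilon}$. So the case $j=0$ follows from Proposition~\ref{PropOrbit}.

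Assume the Claim for $j$, and choose an even $D\geqslant13\ell/\varepsilon$. By Proposition~\ref{PropOrbit} and Markov's inequality, apart from a bounded expected number of levels, $M=M_k$ has the following properties:
\begin{enumerate}[{\rm (i)}]
\item $k+D<h$;
\item $B$ has an orbit of length at most $|M|^\varepsilon$ on $M$;
\item in the random tower from $M$, the expected number of $i\in[k,k+D)$ such that $A_j$ is not $\varepsilon$-large on $M_i$ is at most $\varepsilon D$.
\end{enumerate}
It is enough to show that $A_{j+1}$ is $11\varepsilon$-large on such a layer $M$.

Let $p$ be the characteristic of $M$, and let $Y$ be a Hall $p'$-subgroup of $A_j$. In the random tower from $M$, put $\xi_i=e_Y(M_i)$ if the characteristic of $M_i$ is not $p$, and $\xi_i=0$ otherwise. Consecutive layers have different characteristics, so the second assertion of Lemma~\ref{LemLight} gives
\[
\bbE(\xi_i+\xi_{i+1})\geqslant\bbE\,e_Y(M_i)\geqslant e_Y(M).
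\]

Suppose that $M_i$ has characteristic $q\neq p$ and that $A_j$ is $\varepsilon$-large on it. Since $Y$ contains a Sylow $q$-subgroup of $A_j$, the group $Y\cap C(M_i)$ has an orbit of length at least $|M_i|^{1-2\varepsilon}$. Hence $\|\Inv(Y\cap C(M_i))\|\leqslant2\varepsilon$, and $\xi_i\leqslant\Delta_Y(M_i)+2\varepsilon$. By~(iii) and Lemma~\ref{LemLight},
\[
\frac D2\,e_Y(M)\leqslant\sum_{i=k}^{k+D-1}\bbE\,\xi_i\leqslant13\ell+3\varepsilon D\leqslant4\varepsilon D.
\]
Thus $e_Y(M)\leqslant8\varepsilon$. Applying Lemma~\ref{LemCover}(a) and~(b) to all components that are heavy for $Y$, we get $\|[V,Y]\|\geqslant1-10\varepsilon$. So $Y$ has at most $|M|^{10\varepsilon}$ fixed points on $M$. It has at least one, say $v$, because it is a $p'$-group.

The subgroup $A_{j+1}Y$ is normal in $A$, so $A=\Nor_A(Y)A_{j+1}$ by the Frattini argument. As $\Nor_A(Y)$ permutes the fixed points of $Y$, the orbit $v^A$ is a union of at most $|M|^{10\varepsilon}$ orbits of $A_{j+1}$, all of the same length. By~(ii), $A_{j+1}$ is $11\varepsilon$-large on $M$.
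\end{proof}

\section{Nonabelian chief factors}

In this section $G=AB$, where $A$ and $B$ are solvable. By Kazarin's theorem~\cite{Kazarin}, every nonabelian composition factor $T$ of $G$ is some $\mathrm{PSL}_2(q)$ or one of finitely many other groups. Hence there is an absolute constant $c>0$ such that every proper subgroup of $T$ has index at least $\max\{5,|\Aut(T)|^c\}$.

It also follows that the alternating sections of $G$ have bounded degree. By Liebeck and Saxl~\cite[Theorem~2]{LS}, nonidentity elements of a primitive group have fixed point ratio at most $2/3$, unless its socle is a power of an alternating group in product action on subsets. So there is an absolute constant $\kappa\in[1/2,1)$ that bounds the fixed point ratios of nonidentity elements in every primitive group that is a section of $G$.

\begin{lemma}\label{LemPrimitive}
Let $L$ be a primitive group that is a section of $G$, and let $x\in L$ have fixed point ratio at least $\eta>0$. Then $\nl(\langle x^L\rangle)$ is bounded in terms of $\eta$.
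\end{lemma}

\begin{proof}
First suppose that $x$ moves at most $s$ points in some transitive action of $L$. In an unrefinable chain of block systems, take the finest system on which $x$ acts trivially. If $x$ acts nontrivially, then these blocks have size at most $s/(1-\kappa)$. So $\langle x^L\rangle$ induces a group of bounded nonsolvable length. By the Schreier conjecture, it is now enough to bound the number $s$ of simple factors moved by $x$: in the socle if this is nonabelian, and in each nonabelian chief factor otherwise.

\textsc{Case~1}: the socle $N=T^n$ is nonabelian. Let $H$ be the stabilizer in $N$ of a point fixed by $x$. By the O'Nan--Scott theorem~\cite[Chapter~4]{DM}, $H$ is a direct product either of proper subgroups of the simple factors or of full diagonal subgroups. In the first case $\eta\leqslant2^{-s/2}$.

In the second case, suppose that $s'$ of the diagonal subgroups involve a moved factor. The product decomposition given by the diagonal subgroups yields $\eta\leqslant\kappa^{s'/2}$. The fixed point ratio is also the probability that $g^xg^{-1}\in H$ for a random $g\in N$. In the product of the $s$ moved factors, $H$ projects onto a group of order $|T|^{s'}$, and the centralizer of $x$ has order at most $|T|^{s/2}$. Thus $\eta\leqslant|T|^{s'-s/2}$. The two inequalities bound $s$.

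\textsc{Case~2}: the socle is a vector space $V$ of characteristic $p$. We may assume that $x$ is linear, and then $b=\dim[V,x]\leqslant\log(1/\eta)$. In a nonabelian chief factor of the point stabilizer, choose a set $I$ of at least $s/3$ simple factors with $I\cap I^x=\emptyset$. Their product $T^I$ has $n=O(1+\log|I|)$ generators, which we lift to linear maps $g_1,\dots,g_n$.

The group $Y$ generated by the $[g_i,x]$ has $T^I$ as a quotient. It acts on $[V,Y]$, of dimension at most $2bn$, with a $p$-group as kernel. Choose a prime $q\neq p$ dividing $|T|$. A Sylow $q$-subgroup of $Y$ needs at least $|I|$ generators. By Isaacs~\cite{Isaacs}, a linear $q$-group of degree $u$ in characteristic other than $q$ has a generating set of size at most $3u/2$. Hence $|I|\leqslant3bn$, which bounds $s$.
\end{proof}

\begin{proposition}\label{PropNonsolvable}
The nonsolvable length of $G$ is bounded in terms of $d(B)$.
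\end{proposition}

\begin{proof}
Put $n=\nl(G)$. The quotient of a group by its solvable radical is a subdirect product of the groups induced on its minimal normal subgroups. Using this and the Schreier conjecture repeatedly, choose nonabelian chief factors $N_k/K_k$ of $G$, for $1\leqslant k\leqslant n$, with the following property. If $\Omega_k$ indexes the simple factors $T_\alpha$ of $N_k/K_k$, and $D_k$ is the kernel of $G$ on $\Omega_k$, then $D_k\leqslant K_{k+1}$.

For $\alpha\in\Omega_k$, let $Z_\alpha$ be a minimal subnormal subgroup of $G$ whose image in $G/K_k$ contains $T_\alpha$. By minimality, $Z_\alpha\leqslant N_k$ is perfect, and $Z_\alpha\cap K_k$ is its unique maximal normal subgroup. These are Wielandt's one-headed subgroups, and they have the following property.
\begin{equation}\label{EqnAtom}
\text{If $Z_\alpha\leqslant P\leqslant G$, then each subnormal $Y\leqslant P$ centralizes $T_\alpha$ or contains $Z_\alpha$.}
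\end{equation}
Indeed, $T_\alpha$ is a component of $PK_k/K_k$, so the image of $Y$ centralizes or contains it. In the latter case we may assume, by induction along a subnormal series, that $Y$ is normal in $P$. A long commutator $[Y,Z_\alpha,\dots,Z_\alpha]$ then lies in $Y\cap Z_\alpha$ and covers $T_\alpha$. So $Z_\alpha\leqslant Y$ by minimality.

In particular $Z_\alpha$ is unique. The $Z_\beta$ with $\beta\in\Omega_{k+1}$ thus generate a normal subgroup, which acts nontrivially on $\Omega_k$. So each $\alpha\in\Omega_k$ is moved by some $Z_\beta$, and then $Z_\alpha<Z_\beta$ by~\eqref{EqnAtom}.

A \emph{flag} from $\alpha=\alpha_0\in\Omega_k$ is now a sequence of $\alpha_i\in\Omega_{k+i}$ such that $Z_{\alpha_{i+1}}$ moves $\alpha_i$. Given $X\leqslant G$ and $\ell$, call $\alpha\in\Omega_k$ \emph{marked} if $X\cap D_k$ does not centralize $T_\alpha$. Let $\nu(\alpha)$ be the largest number of marked $\alpha_i$ with $i\geqslant1$ on a flag from $\alpha$. Call $\alpha$ \emph{heavy} if $\nu(\alpha)\geqslant\ell$, and \emph{light} otherwise. Averaging $\min\{\nu,\ell\}$ over a $G$-orbit of pairs $(\alpha_0,\alpha_1)$ at each level, we obtain
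\begin{equation}\label{EqnLight}
\sum_{k=2}^n\frac{|\{\alpha\in\Omega_k\mid\alpha\text{ is light and marked}\}|}{|\Omega_k|}\leqslant\ell.
\end{equation}

\textbf{Claim}: For each $\eta>0$ there is $\ell$ such that, for random $\alpha\in\Omega_k$ and $x\in X$, the probability that $\alpha$ is heavy and fixed by $x$ is at most $3\eta$.

Fix a flag from $\alpha$, and call $x\in G_\alpha$ \emph{active at $i\geqslant1$} if it does not centralize $T_{\alpha_i}$. Let $G_a$ be the smallest block stabilizer at $\alpha$ that contains $Z_{\alpha_i}$. Then $a\geqslant1$, and $Z_{\alpha_i}$ has nontrivial image in the local group $L_a$. If $x$ is active at $i$, then this image lies in $\langle x^{L_a}\rangle$ by~\eqref{EqnAtom}.

Suppose that $u$ active indices give the same $a$. The corresponding images form a chain of perfect subnormal subgroups, each inside the unique maximal normal subgroup of the next. Hence $\nl(\langle x^{L_a}\rangle)\geqslant u$. If $\varphi(x,\alpha)\geqslant\eta$, then $x$ is nontrivial in boundedly many $L_a$. By Lemma~\ref{LemPrimitive}, it is therefore active at boundedly many indices.

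We finish as in Lemma~\ref{LemHeavy}. The cases $\varphi(x,\alpha)<\eta$ and $|\alpha^X|>1/\eta$ each contribute at most $\eta$. Otherwise put $X_i=X\cap D_{k+i}$, which centralizes $T_{\alpha_j}$ for $j>i$. We have $X_i=(X_i\cap G_\alpha)X_{i-1}$ for all but at most $\log(1/\eta)$ indices $i$. For such $i$ with $\alpha_i$ marked, a random $x\in X_\alpha$ is active at $i$ with probability at least $1/2$, given its activity at all later indices. The Claim follows for large $\ell$.

Now let $d=d(B)$ and $\varepsilon>0$. Take $t$ large, put $\theta=t^{-2}$, and take $\ell$ from the Claim with $3\eta=4^{-t}\varepsilon$. Suppose that $n-1\geqslant(d+1)\ell/\varepsilon$. By~\eqref{EqnLight}, there is $k$ such that at most $\varepsilon|\Omega_k|$ points of $\Omega_k$ are light and marked for some $B^{(j)}$. Write $\Omega=\Omega_k$ and $U_j=B^{(j)}\cap D_k$, and let $H_j\subseteq\Omega$ be the set of heavy points for $B^{(j)}$.

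For $j<d$, make the random choices at the start of the proof of Lemma~\ref{LemCover} and in its Case~1. They give $x_{j,1},\dots,x_{j,t}\in B^{(j)}$ and a set $\Lambda_j\subseteq\Omega$ with $(t+1)|\Lambda_j|\leqslant\varepsilon|\Omega|$. The images of $\Lambda_j$ under $\langle x_{j,1},\dots,x_{j,t}\rangle$ cover all but $2\varepsilon|\Omega|$ points of $H_j$.

Let $\Sigma$ consist of the sets $\Lambda_j$ and $\Lambda_j^{x_{j,i}}$, the uncovered points, and the points that are light and marked for some $B^{(j)}$. Then $|\Sigma|\leqslant(3d+1)\varepsilon|\Omega|$.

Suppose that $a\in U_0$ centralizes $T_\beta$ for all $\beta\in\Sigma$, and let $\alpha\notin\Sigma$. If $\alpha\notin H_0$, then $U_0$ centralizes $T_\alpha$. If $\alpha\in H_j\setminus H_{j+1}$, then $U_{j+1}$ centralizes $T_\alpha$. Lemma~\ref{LemCommutator}, with $K$ the centralizer of the factors indexed by $\Lambda_j$, then shows that $a$ does too. So $a$ centralizes $N_k/K_k$.

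Let $T$ be a simple factor of $N_k/K_k$, and use bars for images in the automorphism group of $N_k/K_k$. We have shown that
\[
|\overline G:\overline A|\leqslant|\overline B|\leqslant\big(3\,|\Aut(T)|^{(3d+1)\varepsilon}\big)^{|\Omega|}.
\]
On the other hand, the solvable group $\overline A\cap T^\Omega$ projects to a proper subgroup of each simple factor. Therefore
\[
|\overline G:\overline A|\geqslant|T^\Omega:\overline A\cap T^\Omega|\geqslant\big(5^{3/4}|\Aut(T)|^{c/4}\big)^{|\Omega|}.
\]
As $5^{3/4}>3$, this is a contradiction when $(3d+1)\varepsilon=c/4$. So $n$ is bounded in terms of $d$.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

Part~(b) is Proposition~\ref{PropNonsolvable}. For part~(a), let $N$ be a solvable normal subgroup of a quotient $\overline G=\overline A\,\overline B$ of $G$. The group $N\overline B$ is solvable, and equals $(\overline A\cap N\overline B)\overline B$ by the modular law. By Proposition~\ref{PropSolvable}, $h(N)$ is at most a number $f$ depending only on $h(A)$ and $d(B)$. Now $G$ has a normal series with $\nl(G)$ factors that are direct products of nonabelian simple groups, and at most $\nl(G)+1$ solvable factors. Hence
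\[
h^*(G)\leqslant\nl(G)+(\nl(G)+1)f,
\]
which proves part~(a). \qed

\begin{proof}[Proof of Corollary~$\ref{Cor}$]
Let $B\leqslant N\rtimes\Aut(N)$ be the regular subgroup, and let $A$ be its image in $\Aut(N)$. Then $B$ is a transitive subgroup of $NA$ and $A$ is a point stabilizer, so $NA=AB$. Since $h(A)\leqslant d(B)=d$, Theorem~\ref{ThmMain} bounds $h^*(NA)$, and hence $h^*(N)$.
\end{proof}

\end{document}
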